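\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{enumerate}
\usepackage{hyperref}

\newcommand{\tto}{\rightrightarrows}
\newcommand{\pullback}{^{\downarrow\downarrow}}
\newcommand{\Ker}{\operatorname{Ker}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\ee}{\mathrm e}
\newcommand{\ie}{\mathrm i}
\newcommand{\one}{\mathbf 1}
\newcommand{\Cc}{\mathcal C}
\newcommand{\Gc}{\mathcal G}
\newcommand{\Kc}{\mathcal K}
\newcommand{\Vc}{\mathcal V}
\newcommand{\Wc}{\mathcal W}
\newcommand{\g}{\mathfrak g}
\newcommand{\hg}{\mathfrak h}
\newcommand{\kg}{\mathfrak k}
\newcommand{\n}{\mathfrak n}
\newcommand{\CC}{\mathbb C}
\newcommand{\RR}{\mathbb R}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
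\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\title[Piecewise pullbacks of group bundles]{A short proof of the piecewise pullback theorem for exponential Lie groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
I.~Belti\c t\u a and D.~Belti\c t\u a proved that the coadjoint action of an exponential Lie group is a piecewise pullback of group bundles. Their proof depends on the explicit parametrization of coadjoint orbits due to Currey and to Arnal, Currey and Dali. We give a direct proof, valid for every module of exponential type. The pieces are level sets of ranks of linear maps, and their cross-sections are obtained from Lie's theorem and orthogonal projections.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

We give an elementary proof of the structure theorem for coadjoint dynamical systems obtained in \cite[Th.~5.4 and Cor.~5.6]{BB18}. For an exponential Lie group $G$ acting on a module of exponential type $\Vc$, we show that

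1. $\Vc$ has a finite partition into invariant pieces, defined by rank conditions, on each of which the action groupoid is the pullback of a bundle of isotropy groups (Theorem~\ref{main});

2. the crossed product of each piece is Morita equivalent to the algebra of sections of a continuous bundle of $C^*$-algebras of isotropy groups, and for the first piece of the coadjoint action this algebra of sections is commutative (Theorem~\ref{main}, Corollary~\ref{coadj}).

The difficulty lies in moving every point of a piece to a preferred point of its orbit, by a group element that depends continuously on the point. In \cite[Th.~5.4]{BB18} this is a hypothesis. It is verified there for the coadjoint action by quoting the layering and cross-section theorems of \cite{Cu92} and \cite{ACD09}. Those theorems give much more than is needed here, including explicit algebraic cross-sections and analytic cross-section maps, and they remain the standard tool; see for instance \cite{AC20} and \cite{BB24}. They are proved by long recursive computations in a Jordan--H\"older basis.

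The geometric ideas that we use come from that literature. Induction along a composition series, with layers defined by orbit dimensions in the quotients, goes back to the Chevalley--Rosenlicht theorem and to Puk\'anszky; see \cite[Sect.~3.1]{CG90} and \cite{Pu68}. The distinction between translations and dilations, and the corresponding normalizations to zero and to modulus one, underlie the cross-sections of \cite{Cu92}. General linear actions are stratified in \cite{AC20}. Our contribution is a short, basis-free argument that needs no parametrization of orbits.

\subsection*{Two kinds of fibers}
Let $\Wc\subseteq\Vc$ be an irreducible submodule. An orbit that meets a coset of $\Wc$ does so either in an affine subspace, or in a half-line or logarithmic spiral. In the first case we select the point nearest to the origin. In the second case the curve is traced by a one-parameter group, and we select the point where the speed equals~$1$. Both choices can be made continuously wherever certain ranks are constant, by continuity of the least-squares solution of a linear equation. The only datum passed from $\Vc/\Wc$ to $\Vc$ is one continuous $G$-valued map.

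The same least-squares lemma gives sections of the isotropy bundle. Hence the Fell topology on closed subgroups and the universal subgroup bundle, both used in \cite{BB18}, are not needed either.

\subsection*{Structure of this paper}
Section~\ref{Sect2} contains the definitions and two standard lemmas. In Section~\ref{Sect3} we show that a $G$-valued map as above yields a pullback of a group bundle. That map is constructed in Section~\ref{Sect4}, where the main results are proved.

\section{Preliminaries}\label{Sect2}

\subsection{Basic notation}
Throughout, $G$ is an \emph{exponential Lie group} with Lie algebra $\g$, which means that $\exp\colon\g\to G$ is bijective. Such a group is connected and solvable. A \emph{module} is a finite-dimensional real vector space $\Vc$ with a continuous representation of $G$. We write $gv$ and $Xv$ for the actions of $g\in G$ and $X\in\g$, and
$$G(v):=\{g\in G\mid gv=v\},\qquad \g(v):=\{X\in\g\mid Xv=0\}.$$
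We fix arbitrary scalar products on $\g$ and on the modules that occur.

A module is of \emph{exponential type} if the weights of all composition factors of its complexification have the form $(1+\ie c)\gamma$ with $c\in\RR$ and $\gamma\in\g^*$. Equivalently, no $X\in\g$ acts with a nonzero purely imaginary eigenvalue. This property passes to quotients and duals. The adjoint module has it by \cite{Dix57}, hence so does the coadjoint module $\g^*$.

An invariant locally closed set $A\subseteq\Vc$ defines a groupoid $G\times A\tto A$ with $d(g,v)=v$, $r(g,v)=gv$ and $(g',gv)(g,v)=(g'g,v)$. Its $C^*$-algebra is the crossed product $G\ltimes\Cc_0(A)$.

A \emph{group bundle} $\Pi\colon\Gamma\to\Xi$ is a second countable, locally compact Hausdorff groupoid whose domain and range maps both equal an open map $\Pi$. Its \emph{pullback} by a continuous map $\theta\colon A\to\Xi$ is the groupoid
$$\theta\pullback(\Gamma):=\{(u,h,v)\in A\times\Gamma\times A\mid\theta(u)=\Pi(h)=\theta(v)\}\tto A$$
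with product $(u,h,v)(v,h',w)=(u,hh',w)$. A continuous surjection \emph{has local cross-sections} if every point of its domain lies in the image of a continuous right inverse defined on an open set. Such a map is open.

\begin{definition}[{\cite[Def.~4.21]{BB18}}]\label{ppb}
The dynamical system $(G,\Vc)$ is a \emph{piecewise pullback of group bundles} if $\Vc$ is a disjoint union of invariant sets $A_1,\dots,A_n$ such that, for each $k$:
\begin{enumerate}[(i)]
\item $A_1\cup\dots\cup A_k$ is open;
\item $G\times A_k\simeq\theta_k\pullback(\Gamma_k)$ as topological groupoids, for some group bundle $\Gamma_k\to\Xi_k$ and some continuous open surjection $\theta_k\colon A_k\to\Xi_k$ with local cross-sections.
\end{enumerate}
\end{definition}

\subsection{Two standard lemmas}

\begin{lemma}\label{isotropy}
If $\Vc$ is of exponential type, then $G(v)=\exp\g(v)$ for all $v\in\Vc$.
\end{lemma}

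\begin{proof}
Let $X\in\g$ act by the operator $T$. Then $(\exp X)v-v=\varphi(T)Tv$, where $\varphi$ is the entire function $(\ee^z-1)/z$. The zeros of $\varphi$ are nonzero and purely imaginary, so $\varphi(T)$ is invertible. Thus $\exp X$ fixes $v$ if and only if $Xv=0$. Since $\exp$ is surjective, the assertion follows.
\end{proof}

For a linear map $M$ between Euclidean spaces, let $M^+$ be its Moore--Penrose inverse. Thus $M^+y$ is the unique vector in $(\Ker M)^\perp$ which $M$ maps to the orthogonal projection of $y$ onto the range of $M$.

\begin{lemma}\label{rank}
On the set of linear maps of a fixed rank between two Euclidean spaces, both $M^+$ and the orthogonal projection onto $\Ker M$ depend continuously on~$M$.
\end{lemma}

\begin{proof}
The eigenvalues of $M^*M$ vary continuously, and the number of nonzero ones is fixed. Near a given map, the nonzero ones are therefore bounded below by some $\varepsilon>0$. There we have $M^+=f(M^*M)M^*$ for the continuous function $f(t):=1/\max\{t,\varepsilon\}$, so $M^+$ is continuous. The projection onto $\Ker M$ is $\mathrm{id}-M^+M$.
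\end{proof}

\section{Pullbacks of group bundles}\label{Sect3}

In this section we reduce the problem to the existence of maps of the following kind.

\begin{definition}
A \emph{normalizing map} on an invariant set $A\subseteq\Vc$ is a continuous map $\sigma\colon A\to G$ such that $v\mapsto\sigma(v)v$ is constant on each orbit in $A$.
\end{definition}

\begin{remark}\label{facts}
For the assertions on $C^*$-algebras, and only for these, we use three general facts.
\begin{enumerate}[(a)]
\item Every group bundle has a Haar system \cite[Lemma~1.3]{Re91}.
\item Let $\Gc$ be a second countable, locally compact Hausdorff groupoid, and let $\Xi\subseteq\Gc^{(0)}$ be a closed set meeting every orbit. Assume that $d\colon d^{-1}(\Xi)\to\Xi$ and $r\colon d^{-1}(\Xi)\to\Gc^{(0)}$ are open. If the groupoids $\Gc$ and $d^{-1}(\Xi)\cap r^{-1}(\Xi)$ have Haar systems, then their $C^*$-algebras are Morita equivalent \cite[Ex.~2.7 and Th.~2.8]{MRW87}.
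\item If a group bundle $\Gamma\to\Xi$ has amenable fibers $\Gamma_x$, then $C^*(\Gamma)$ is the algebra of sections vanishing at infinity of a continuous $C^*$-bundle over $\Xi$ with fibers $C^*(\Gamma_x)$ \cite[Sect.~5]{LR01}. (The full norms of the fibers are upper semicontinuous, the reduced norms are lower semicontinuous, and the two agree by amenability.)
\end{enumerate}
\end{remark}

The isomorphism in the next proposition is the one used in \cite[Cor.~4.17]{BB18}, which for transitive groupoids goes back to \cite{MRW87}.

\begin{proposition}\label{pull}
Let $\Vc$ be of exponential type, and let $A\subseteq\Vc$ be an invariant locally closed set whose orbits all have the same dimension. Let $\sigma$ be a normalizing map on $A$, and put
$$\theta(v):=\sigma(v)v,\quad \Xi:=\theta(A),\quad \Gamma:=\{(h,x)\in G\times\Xi\mid hx=x\},\quad \Pi(h,x):=x.$$
Then the following assertions hold:
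\begin{enumerate}[{\rm(i)}]
\item The set $\Xi$ is closed in $A$, both $\theta\colon A\to\Xi$ and $\Pi\colon\Gamma\to\Xi$ have local cross-sections, and $\Pi$ is a group bundle. The quotient map restricts to a homeomorphism $\Xi\to G\backslash A$.
\item The topological groupoids $G\times A$ and $\theta\pullback(\Gamma)$ are isomorphic.
\item The crossed product $G\ltimes\Cc_0(A)$ is Morita equivalent to $C^*(\Gamma)$, which is the algebra of sections vanishing at infinity of a continuous $C^*$-bundle with fibers $C^*(G(x))$, $x\in\Xi$.
\end{enumerate}
\end{proposition}

\begin{proof}
(i) The fibers of $\theta$ are the orbits, and $\theta\circ\theta=\theta$. Hence $\Xi=\{v\in A\mid\theta(v)=v\}$ is closed in $A$, and $\theta$ induces a continuous inverse of $\Xi\to G\backslash A$. The map $x\mapsto\sigma(v)^{-1}x$ is a continuous section of $\theta$ through a given $v\in A$.

By Lemma~\ref{isotropy}, a point of $\Gamma$ has the form $(\exp X,x_0)$ with $X\in\g(x_0)$. For $x\in A$, let $R_x$ be the orthogonal projection of $\g$ onto $\g(x)$. This subspace is the kernel of $Y\mapsto Yx$, whose rank is the orbit dimension, so $R_x$ is continuous in $x$ by Lemma~\ref{rank}. Thus $x\mapsto(\exp(R_xX),x)$ is a continuous section of $\Pi$ through the given point. In particular $\Pi$ is open. Since $\Gamma$ is closed in $G\times A$, it is a group bundle.

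(ii) The continuous maps
\begin{align*}
G\times A\to\theta\pullback(\Gamma),&\qquad (g,v)\mapsto\bigl(gv,\,(\sigma(gv)g\sigma(v)^{-1},\theta(v)),\,v\bigr),\\
\theta\pullback(\Gamma)\to G\times A,&\qquad (u,(h,x),v)\mapsto(\sigma(u)^{-1}h\sigma(v),\,v)
\end{align*}
are inverse to each other. The first is multiplicative, because the factors $\sigma(gv)^{\pm1}$ cancel in the product of the images of $(g',gv)$ and $(g,v)$.

(iii) For $\Gc=G\times A$ we have $d^{-1}(\Xi)=G\times\Xi$ and $d^{-1}(\Xi)\cap r^{-1}(\Xi)=\Gamma$. The projection $d\colon G\times\Xi\to\Xi$ is open. The map $r\colon G\times\Xi\to A$ has the continuous section
$$c(v):=(\sigma(v)^{-1}\sigma(\theta(v)),\,\theta(v)),$$
and $c(x)=(\one,x)$ for $x\in\Xi$. Letting $G$ act on the first factor by left translation, we get a section $v\mapsto g\,c(g^{-1}v)$ through any $(g,x)$, so $r$ is open too. The groups $G(x)$ are solvable, hence amenable, and Remark~\ref{facts} gives the assertion.
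\end{proof}

\section{Application to linear dynamical systems}\label{Sect4}

Let $\Vc$ be a module of exponential type. Fix real submodules
$$\{0\}=\Vc_0\subset\Vc_1\subset\dots\subset\Vc_m=\Vc$$
with irreducible successive quotients, and consider the ideals
$$\n_0:=\g,\qquad \n_j:=\{X\in\g\mid X\Vc_j\subseteq\Vc_{j-1}\}\quad(j=1,\dots,m).$$
For $v\in\Vc$ and $0\le i,j\le m$, define
$$\rho_{ij}(v):=\operatorname{rank}\bigl(\n_j\to\Vc/\Vc_i,\ X\mapsto Xv+\Vc_i\bigr).$$
A \emph{layer} is a nonempty level set of the map $v\mapsto(\rho_{ij}(v))_{i,j}$. There are finitely many layers, and the orbit dimension $\rho_{00}$ is constant on each of them.

\begin{lemma}\label{layers}
The layers are invariant. They can be numbered $A_1,\dots,A_n$ so that $A_1$ is dense and $A_1\cup\dots\cup A_k$ is open for every $k$.
\end{lemma}

\begin{proof}
Since $\n_j$ is an ideal, $\n_j(gv)+\Vc_i=g(\n_jv+\Vc_i)$ for $g\in G$, so $\rho_{ij}$ is invariant. The sets $\{\rho_{ij}\ge t\}$ are Zariski open, being defined by the nonvanishing of some minor.

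Number the layers so that $\sum_{i,j}\rho_{ij}$ is nonincreasing. If $v\in A_k$ and $u$ is near $v$, then $\rho_{ij}(u)\ge\rho_{ij}(v)$ for all $i,j$. Either all these are equalities and $u\in A_k$, or the sum is strictly larger at $u$ and $u\in A_l$ with $l<k$. This proves openness. The set where all $\rho_{ij}$ are maximal is a finite intersection of nonempty Zariski open sets. It is therefore dense, and it equals $A_1$.
\end{proof}

The next lemma is the main step.

\begin{lemma}\label{fiber}
Assume $m\ge1$, put $\Wc:=\Vc_1$, and let $A$ be a layer. For $v\in A$ put $F(v):=Gv\cap(v+\Wc)$. Then there is a continuous map $s\colon A\to G$ such that $s(u)u=s(v)v$ whenever $v\in A$ and $u\in F(v)$.
\end{lemma}

\begin{proof}
Let $\n:=\n_1$ be the annihilator of $\Wc$. Lie's theorem, applied to the complexified dual of $\Wc$, gives $\RR$-linear maps $\ell\colon\Wc\to\CC$ and $\lambda\colon\g\to\CC$ with $\ell\ne0$ and $\ell(Xw)=\lambda(X)\ell(w)$. As $\Wc$ is irreducible, $\ell$ is injective, so $\n=\Ker\lambda$. Put $\gamma:=\operatorname{Re}\lambda$. Since $\lambda(X)$ is an eigenvalue of $X$ and $\Vc$ is of exponential type, $\gamma(X)=0$ implies $\lambda(X)=0$. Hence
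\begin{equation}\label{weight}
\n=\Ker\gamma,\qquad |\ell((\exp X)w)|=\ee^{\gamma(X)}|\ell(w)|\quad(X\in\g,\ w\in\Wc).
\end{equation}

For $v\in A$ consider the subalgebras
$$\hg_v:=\{X\in\g\mid Xv\in\Wc\},\qquad \kg_v:=\hg_v\cap\n,$$
which depend only on the coset $v+\Wc$. They are the kernels of the maps defining $\rho_{10}(v)$ and $\rho_{11}(v)$. By Lemma~\ref{rank}, the orthogonal projections $P_v$ of $\g$ onto $\hg_v$ and $Q_v$ of $\n$ onto $\kg_v$ are continuous in $v\in A$. Lemma~\ref{isotropy} for the module $\Vc/\Wc$ gives
\begin{equation}\label{F}
F(v)=(\exp\hg_v)v.
\end{equation}
The subspace $\kg_vv\subseteq\Wc$ is stable under $\hg_v$. Indeed, if $X\in\hg_v$ and $Y\in\kg_v$, then $Y(Xv)\in\n\Wc=\{0\}$ and $[X,Y]\in\kg_v$, so
\begin{equation}\label{stable}
X(Yv)=[X,Y]v\in\kg_vv.
\end{equation}
Finally, $\kg_vv=\n v\cap\Wc$ is contained in $\hg_vv=\g v\cap\Wc$, and their dimensions $\rho_{01}-\rho_{11}$ and $\rho_{00}-\rho_{10}$ are constant on $A$. Thus one of the following two cases holds on all of $A$.

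\smallskip
\emph{Case 1 (translations): $\kg_vv=\hg_vv$.}
For $X\in\hg_v$ we have $Xv\in\kg_vv$, so \eqref{stable} and the exponential series give $(\exp X)v\in v+\kg_vv$. For $Y\in\kg_v$ we have $Y(Yv)=0$, so $(\exp Y)v=v+Yv$. By \eqref{F}, $F(v)$ is the affine subspace $v+\kg_vv$.

Define $M_v\colon\n\to\Vc$ by $M_vY:=(Q_vY)v$. This map is continuous in $v$, and its range $\kg_vv$ has constant dimension. By Lemma~\ref{rank},
$$s(v):=\exp(-Q_vM_v^+v)$$
is continuous on $A$. Moreover $s(v)v=v-M_vM_v^+v$ is the point of $F(v)$ nearest to the origin. If $u\in F(v)$, then $F(u)=F(v)$, hence $s(u)u=s(v)v$.

\smallskip
\emph{Case 2 (dilations): $\kg_vv\ne\hg_vv$.}
Then $\gamma$ does not vanish on $\hg_v$. Write $\gamma=\langle\cdot,E\rangle$ with $E\in\g$, and put $Z_v:=P_vE/\Vert P_vE\Vert^2$. This element of $\hg_v$ is continuous in $v$, depends only on $v+\Wc$, and satisfies $\gamma(Z_v)=1$. Thus
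$$\g=\RR Z_v+\n,\qquad \hg_v=\RR Z_v+\kg_v.$$
The proper subspace $\kg_vv$ of $\Wc$ is annihilated by $\n$, and is stable under $Z_v$ by \eqref{stable}. By irreducibility $\kg_vv=\{0\}$, and therefore $Z_vv\in\Wc\setminus\{0\}$. We can now define continuous maps on $A$ by
$$a(v):=\log|\ell(Z_vv)|,\qquad s(v):=\exp(-a(v)Z_v).$$

The subspace $\RR v+\Wc$ is stable under $\hg_v$ and annihilated by $\kg_v$, so each $X\in\hg_v$ acts on it as $\gamma(X)Z_v$. By \eqref{F}, any $u\in F(v)$ has the form $u=\exp(tZ_v)v$ with $t\in\RR$. Then $Z_u=Z_v$ and $Z_uu=\exp(tZ_v)(Z_vv)$, so $a(u)=a(v)+t$ by \eqref{weight}. Hence $s(u)u=\exp((t-a(u))Z_v)v=s(v)v$.
\end{proof}

\begin{theorem}\label{main}
Let $G$ be an exponential Lie group and $\Vc$ a module of exponential type. Then every layer has a normalizing map, and all the conclusions of Proposition~\ref{pull} hold for it. In particular, $(G,\Vc)$ is a piecewise pullback of group bundles, with the layers $A_1,\dots,A_n$ as pieces.
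\end{theorem}

\begin{proof}
We construct the normalizing maps by induction on $m$. For $m=0$ take $\sigma=\one$. Let $m\ge1$ and let $A$ be a layer. Give $\Vc/\Vc_1$ the composition series $(\Vc_i/\Vc_1)_{1\le i\le m}$, and write $\bar v:=v+\Vc_1$. The ranks attached to $\bar v$ are the numbers $\rho_{ij}(v)$ with $i\ge1$ and $j\ne1$. So the image of $A$ lies in a single layer of $\Vc/\Vc_1$, which has a normalizing map $\bar\sigma$ by induction. With $s$ from Lemma~\ref{fiber}, define for $v\in A$
$$v':=\bar\sigma(\bar v)v\in A,\qquad \sigma(v):=s(v')\bar\sigma(\bar v).$$
The map $\sigma$ is continuous. If $u\in Gv$, then $u'\in Gv'$. Also $u'$ and $v'$ have the same image in $\Vc/\Vc_1$, because $\bar\sigma$ is normalizing. Thus $u'\in F(v')$, and
$$\sigma(u)u=s(u')u'=s(v')v'=\sigma(v)v.$$
This completes the induction.

By Lemma~\ref{layers}, the layers are invariant and locally closed and satisfy Definition~\ref{ppb}(i). The orbit dimension is constant on each of them, so Proposition~\ref{pull} applies and gives Definition~\ref{ppb}(ii).
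\end{proof}

\begin{corollary}\label{coadj}
For every exponential Lie group $G$, the coadjoint dynamical system $(G,\g^*)$ is a piecewise pullback of group bundles $\Gamma_k\to\Xi_k$, with pieces $A_1,\dots,A_n$. For each $k$, the algebra $G\ltimes\Cc_0(A_k)$ is Morita equivalent to $C^*(\Gamma_k)$, the algebra of sections of a continuous $C^*$-bundle with fibers $C^*(G(\xi))$, $\xi\in\Xi_k$. The first piece is open and dense, and $C^*(\Gamma_1)$ is commutative.
\end{corollary}

\begin{proof}
In view of Theorem~\ref{main} and Lemma~\ref{layers}, it remains to show that $G(\xi)$ is abelian for $\xi\in A_1$. We recall the argument of Duflo and Vergne \cite{DV69}. Let $X,Y\in\g(\xi)$ and $\eta\in\g^*$, and let $X_t$ be the orthogonal projection of $X$ onto $\g(\xi+t\eta)$. Since $\xi+t\eta\in A_1$ for small $t$, Lemma~\ref{rank} gives $X_t\to X$ as $t\to0$. Using first $X_t\in\g(\xi+t\eta)$ and then $Y\in\g(\xi)$, we get
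$$0=(\xi+t\eta)([X_t,Y])=t\,\eta([X_t,Y]).$$
Dividing by $t$ and letting $t\to0$ yields $\eta([X,Y])=0$. Thus $\g(\xi)$ is abelian, and so is $G(\xi)$ by Lemma~\ref{isotropy}.
\end{proof}

\begin{remark}
The hypothesis of \cite[Th.~5.4]{BB18} is a partition as in Definition~\ref{ppb}(i) whose members have constant orbit dimension and come with normalizing maps onto given cross-sections. Its conclusion, for any such partition, is Proposition~\ref{pull}(i)--(ii). The result on unipotent representations in \cite[Cor.~5.8]{BB18} is a special case of Theorem~\ref{main}.

In the statement of \cite[Cor.~5.6]{BB18}, commutativity is attributed to the $C^*$-algebra of the first piece. What is proved there is that $C^*(\Gamma_1)$ is commutative, as in Corollary~\ref{coadj}. The following example shows that the statement has to be read in this way, and it also illustrates both cases of Lemma~\ref{fiber}.
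\end{remark}

\begin{example}[the $ax+b$-group]
Let $\g$ have an orthonormal basis $X,Y$ with $[X,Y]=Y$, and identify $\xi\in\g^*$ with $(p,q):=(\xi(X),\xi(Y))$. Then $X(p,q)=(0,-q)$ and $Y(p,q)=(q,0)$. With $\Vc_1=\{q=0\}$, the layers are $A_1=\{q\ne0\}$ and $A_2=\{q=0\}$. On $A_1$ the construction performs a dilation followed by a translation:
$$\sigma(p,q)=\exp(-p\sgn(q)Y)\exp((\log|q|)X),\qquad \theta(p,q)=(0,\sgn q).$$
The set $A_1$ consists of two free open orbits. Hence $C^*(\Gamma_1)\simeq\CC^2$, whereas $G\ltimes\Cc_0(A_1)\simeq\Kc\oplus\Kc$, where $\Kc$ is the algebra of compact operators on $L^2(G)$.
\end{example}

\end{document}
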